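\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BT}{\mathbb T}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CU}{\mathcal U}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bfs}{\mathbf s}
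\newcommand{\bfi}{\mathbf i}
\newcommand{\bfj}{\mathbf j}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\fro}{\mathrm{fr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\So}{\mathring S}
\newcommand{\oT}{\overline T}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Cluster structures on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which double Bruhat cells of a complex symmetric space $G/K$, with $G$ simply connected, have a cluster structure. Unless $G/K$ is Hermitian of non-tube type, all of them do, and the coordinate ring of $G/K$ is a partially compactified upper cluster algebra. In non-tube type, the cells above an explicit Weyl group element have no upper cluster structure, and the other cells have a cluster structure. In every positive case the cluster algebra of the cell equals its upper cluster algebra. This settles a conjecture of Bao and Ye.
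\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cluster algebras}

Many coordinate rings in Lie theory are cluster algebras in the sense of Fomin and Zelevinsky \cite{FZ02}. The basic examples come from the double Bruhat cells of a simply connected simple group \cite{BFZ05,SW21}. Cluster structures are also known on open Richardson varieties and braid varieties \cite{CGG25,GLS26} and, once the frozen variables are allowed to vanish, on the group itself \cite{QY25,Oya25,DD26}.

\subsection{Symmetric spaces}

Let $G$ be a simply connected semisimple group over $\BC$, let $\theta\ne1$ be an involution, and put $K=G^\theta$. We assume throughout that the pair is irreducible: either $G$ is simple, or $G$ has two simple factors and $\theta$ exchanges them. We identify $G/K$ with $S=\{g\theta(g)^{-1}\mid g\in G\}$. Take a Borel subgroup $B^+$ with $B^+K$ open, and let $w_\bullet$ be the longest element for the set $I_\bullet$ of black nodes of the Satake diagram. The \emph{double Bruhat cells} of $S$ are
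\[
\So_w=\{x\in S\mid x\dot w_\bullet\in B^+wB^+\},\qquad w\ge w_\bullet .
\]
They are the $T$-leaves of a natural Poisson structure \cite{EL06,Lu14}. Bao studied their totally positive parts \cite{Bao26}, and Bao and Song studied the singularities of their closures \cite{BS26}. Those two papers index the cells by $ww_0$.

For $(SL_n,SO_n)$, Ye \cite{Ye26} proved by folding that each $\BC[\So_w]$ is a cluster algebra equal to its upper cluster algebra. He deduced the same for $SL_n/SO_n$ and for the space of symmetric matrices. In \cite[Remark~3.5]{Ye26} he states the conjecture, which he credits to Bao, that $\So_w$ has an upper cluster structure for every symmetric pair. To our knowledge, it was known only for $SL_n/SO_n$ and in the group case.

\subsection{Main results}

We decide the conjecture for every pair and every cell. The exceptions occur for the Hermitian pairs of \emph{non-tube type}, which are listed below with the Bourbaki numbering.
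\[
\begin{array}{c|c|c|c}
G&K\text{ (up to isogeny)}&I_\bullet&I_\star\\ \hline
SL_{p+q},\ 1\le p<q&S(GL_p\times GL_q)&\{p+1,\dots,q-1\}&\{p,\dots,q\}\\
Spin_{4l+2},\ l\ge2&GL_{2l+1}&\{1,3,\dots,2l-1\}&\{2l-1,2l,2l+1\}\\
E_6&Spin_{10}\times\BC^\times&\{3,4,5\}&\{1,3,4,5,6\}
\end{array}
\]
For these pairs, let $w_\star$ be the longest element of the Weyl group of $I_\star$.

\begin{thmintro}[Theorem~\ref{thm:main} \& Corollary~\ref{cor:compact}]
Let $w\ge w_\bullet$.
\begin{itemize}
\item If $(G,K)$ is not in the table, then $\BC[\So_w]$ is a cluster algebra equal to its upper cluster algebra. Moreover, $\BC[G/K]$ is the partially compactified upper cluster algebra of a seed for $\So_{w_0}$.
\item If $(G,K)$ is in the table and $w\not\ge w_\star$, then $\BC[\So_w]$ is again a cluster algebra equal to its upper cluster algebra.
\item If $(G,K)$ is in the table and $w\ge w_\star$, then $\BC[\So_w]$ is not isomorphic to the upper cluster algebra of any seed.
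\end{itemize}
The cluster structures have full rank and are compatible with the Poisson structure.
\end{thmintro}

No quasi-split hypothesis is needed. The smallest counterexample to the conjecture is the open cell of $SL_3/GL_2$. Ye had noticed that his candidate seeds do not extend to the quasi-split pairs with $q=p+1$. The theorem shows that no other seed works for their open cells.

We do not use folding. Our main tool is Theorem~\ref{thm:criterion}, which concerns a $T$-leaf containing an open log-canonical torus. It says that such a variety has an upper cluster structure if and only if no nonzero divisor class is fixed by all automorphisms that translate the torus. We construct such a torus in $\So_w$ and then study the class group.

Several ideas come from earlier work. Reading off cluster variables from the divisors outside a Deodhar torus is the method of \cite{GLS26}. The view of these divisors as blow-ups of toric divisors, and the use of the volume form, come from \cite{GHK15}. The link between exchange matrices and Poisson brackets is from \cite{GSV10}, and class groups of cluster algebras were computed in \cite{GLS19,Pom23}. To prove $\CA=\CU$ we use cyclic rotation, as in \cite{SW21,CGG25}, and chains of intervals, as in \cite{GY17}.

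We do not prove that $\BC[G/K]$ is generated by cluster variables; Ye proves this stronger statement for $SL_n/SO_n$. We also do not address local acyclicity, or the dependence of our seeds on the choice of a reduced word.

\section{Preliminaries}

\subsection{Cluster algebras}

A \emph{seed} $\bfs$ in a field of rational functions over $\BC$ consists of free generators $(A_j)_{j\in J}$, a partition $J=J_\uf\sqcup J_\fro$, and an integer matrix $(\ve_{kj})_{k\in J_\uf,j\in J}$ whose $J_\uf\times J_\uf$ part is skew-symmetrizable. Put $\hat y_k=\prod_jA_j^{\ve_{kj}}$. The mutation $\mu_k$ changes the matrix by the usual rule \cite{FZ02} and replaces $A_k$ by
\[
A_k'=A_k^{-1}(1+\hat y_k)\prod_jA_j^{\max(-\ve_{kj},0)}.
\]
Write $\LP(\bfs)=\BC[A_j^{\pm1}]_{j\in J}$. The upper cluster algebra $\CU(\bfs)$ is the intersection of these rings over the mutation class of $\bfs$. The cluster algebra $\CA(\bfs)\subset\CU(\bfs)$ is generated by all cluster variables and the inverses of the frozen ones. The algebra $\overline\CU(\bfs)$ consists of the elements of $\CU(\bfs)$ whose expansion in every seed involves no negative power of a frozen variable.

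A seed has \emph{full rank} if the rows of $\ve$ are linearly independent. This property is preserved by mutation.

\begin{thm}[{\cite[Corollary~1.9]{BFZ05}}]\label{thm:bfz}
If $\bfs$ has full rank, then $\CU(\bfs)=\LP(\bfs)\cap\bigcap_{k\in J_\uf}\LP(\mu_k\bfs)$.
\end{thm}

Write $f\in\LP(\bfs)$ as $\sum_nf_nA_k^n$, with each $f_n$ free of $A_k$. Then
\begin{equation}\label{eq:adjacent}
f\in\LP(\mu_k\bfs)\iff(1+\hat y_k)^{-n}\text{ divides }f_n\text{ for all }n<0 .
\end{equation}

Suppose that $X$ is a smooth affine variety with $\BC[X]=\CU(\bfs)$. Each seed $\bfs'$ in the mutation class gives a principal open torus $\BT_{\bfs'}\subset X$.

\begin{lem}\label{lem:clusterdiv}
The union of the tori $\BT_{\bfs'}$ has complement of codimension at least two. If $\bfs$ has full rank, then $\dv A_k$ is reduced for each $k\in J_\uf$. Its components are the closures of the components of $\{1+\hat y_k=0\}\subset\BT_{\mu_k\bfs}$, and no other $A_j$ vanishes identically on any of them.
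\end{lem}

\begin{proof}
If an open subset of a normal affine variety has the same ring of regular functions, its complement has codimension at least two \cite[Lemma~3.9]{Ye26}. Apply this to the union of all the tori and, in full rank, to the union of the tori in Theorem~\ref{thm:bfz}. The rest follows from the exchange relation, since $1+\hat y_k$ is squarefree.
\end{proof}

For a torus $\BT$ of dimension $N$, let $M(\BT)$ be its group of units modulo constants. We choose representatives without comment. A basis $f_1,\dots,f_N$ gives the form $\Omega_\BT=d\log f_1\wedge\dots\wedge d\log f_N$, which is well defined up to sign. Mutation preserves this form up to sign. A valuation is \emph{monomial} for $\BT$ if its value on each Laurent polynomial is the least value of a term. We write $\nu_E$ for the valuation of a prime divisor $E$.

\begin{lem}[cf.\ \cite{GHK15}]\label{lem:pole}
Let $E$ be a prime divisor on a normal variety birational to $\BT$. Then $\Omega_\BT$ has at most a simple pole along $E$. If it has a pole, then $\nu_E$ is monomial for $\BT$.
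\end{lem}

\begin{proof}
Choose the basis so that $\nu_E(f_j)=0$ for $j\ge2$. The pole is then at most simple, with residue $\nu_E(f_1)\,d\log f_2\wedge\dots\wedge d\log f_N|_E$. If the residue is nonzero, then $\nu_E(f_1)\ne0$ and $f_2,\dots,f_N$ are algebraically independent on $E$. So terms of least value cannot cancel.
\end{proof}

\subsection{Richardson varieties}

Fix a pinning of $G$, with maximal torus $T$, Borel subgroups $B^\pm=TU^\pm$ and embeddings $\phi_i:SL_2\to G$ for $i\in I$. Put
\[
z_i(a)=\phi_i\begin{pmatrix}a&-1\\1&0\end{pmatrix},\qquad \dot s_i=z_i(0).
\]
Let $\eta_\lambda$ be a highest weight vector of weight $\lambda$. The minor $\Delta_{v\lambda,u\lambda}(g)$ is the coefficient of $\dot v\eta_\lambda$ in $g\dot u\eta_\lambda$. If $g\in U^-h\dot vU^+$ with $h\in T$, then
\begin{equation}\label{eq:minors}
\Delta_{v\omega_j,\omega_j}(g)=(v\omega_j)(h),\qquad \Delta_{\omega_j,v^{-1}\omega_j}(g)=\pm\omega_j(h).
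\end{equation}
Inside its closure, $B^-vB^+$ is the nonvanishing locus of $\prod_j\Delta_{v\omega_j,\omega_j}$.

In $\CB=G/B^+$, the cells $C_w=B^+wB^+/B^+$ and $C^v=B^-vB^+/B^+$ meet transversally. Their intersection $R_{v,w}$ is nonempty if and only if $v\le w$, and it is then irreducible and affine. The group $U^-\cap\dot vU^-\dot v^{-1}$ acts simply transitively on $C^v$. For a reduced word of $w$, the product $z_{i_1}(a_1)\cdots z_{i_m}(a_m)$ lies in $U^+\dot w\cap\dot wU^-$ and identifies $\BC^m$ with $C_w$.

The following rank one computation underlies Deodhar's decomposition \cite{Deo85}.

\begin{lem}\label{lem:step}
Let $g\in B^-vB^+$. If $vs_i<v$, then $gz_i(a)\in B^-vs_iB^+$ for all $a$. If $vs_i>v$, then
\[
\Delta_{v\omega_i,\omega_i}(gz_i(a))=a\,\Delta_{v\omega_i,\omega_i}(g)\pm\Delta_{v\omega_i,s_i\omega_i}(g).
\]
In this case $gz_i(a)$ lies in $B^-vs_iB^+$ at the unique zero of this function, and in $B^-vB^+$ elsewhere. In both cases the minors $\Delta_{v\omega_j,\omega_j}$ with $j\ne i$ are unchanged. The same statements hold for $z_i(a)g$, with $s_iv$ in place of $vs_i$ and with the minors $\Delta_{\omega_j,v^{-1}\omega_j}$.
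\end{lem}

We also recall the proof of a known fact; see \cite{GLS26}.

\begin{lem}\label{lem:ufd}
The ring $\BC[R_{v,w}]$ is factorial.
\end{lem}

\begin{proof}
We induct on $\ell(w)$. Let $w'=ws_i<w$ and apply Lemma~\ref{lem:step} to the projection $C_w\to C_{w'}$. If $vs_i<v$, then $R_{v,w}\simeq R_{vs_i,w'}$. Otherwise $R_{v,w}$ maps smoothly to $C_{w'}\cap(C^v\cup C^{vs_i})$, and it is the union of an open subset $R_{v,w'}\times\BC^\times$ and a closed subset $R_{vs_i,w'}\times\BC$. The latter is empty or a prime divisor. It is cut out by the function $\Delta_{v\omega_i,\omega_i}/\Delta_{w'\omega_i,\omega_i}$ on $C_{w'}$, because $\Delta_{v\omega_i,\omega_i}$ has a simple zero along $C^{vs_i}$ in $C^v\cup C^{vs_i}$ and $C_{w'}$ is transversal to both cells. Nagata's criterion finishes the proof.
\end{proof}

\subsection{Symmetric spaces}

We choose $T$ and $B^\pm$ as in \cite[Section~2.1]{Bao26}, and refer to \cite{Spr85} for the following facts. The torus $T$ is $\theta$-stable, and $\oT=\{t\theta(t)^{-1}\mid t\in T\}$ is a maximal $\theta$-split torus. There is an involution $\tau$ of $I$ with $\theta(\alpha_i)=-w_\bullet\alpha_{\tau i}$, and $\theta$ is trivial on the derived group of the Levi subgroup for $I_\bullet$. The variety $S$ is closed in $G$, and $G$ acts on it by $g*x=gx\theta(g)^{-1}$. The stabilizer of $x$ is the fixed group of the involution $\theta_x=\Ad_x\circ\theta$. The group $B^-$ has finitely many orbits on $S$, and the orbit $S^\circ=B^-*e$ is open. The $B^-$-stable prime divisors of $S$ are called \emph{colors}.

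The automorphism $\delta=\Ad_{\dot w_\bullet}^{-1}\circ\theta$ exchanges $B^+$ and $B^-$, and induces $s_i\mapsto s_{\tau i}$ on $W$. The map
\[
\varphi:S\to\CB,\qquad x\mapsto x\dot w_\bullet B^+,
\]
sends $x$ to the flag with stabilizer $\theta_x(B^-)$. It is $B^-$-equivariant, and $\So_w=\varphi^{-1}(C_w)$.

The group $K$ is connected, and $\Cl(S)=X^*(K)$ by \cite{KKV89}. We use the classification of symmetric pairs \cite[Chapter~X]{Hel78} in the following form. Either $K$ is semisimple, or $K$ is the Levi subgroup of a cominuscule node and $X^*(K)\simeq\BZ$. If the opposition involution fixes this node, a lift of the longest element normalizes $K$ and acts by $-1$ on $X^*(K)$. This is the \emph{tube type}. The remaining pairs are those in the table.

The basic properties of $\So_w$ in the next lemma are also in \cite{Lu14,BS26}.

\begin{lem}\label{lem:strata}
\begin{enumerate}
\item We have $S^\circ=\varphi^{-1}(C^{w_\bullet})\simeq C^{w_\bullet}\times\oT$. The second coordinate $t$ of $x\in S^\circ$ is determined by $x\dot w_\bullet\in U^-t\dot w_\bullet U^+$.
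\item The map $\varphi$ is transversal to each $C_w$. For $w\ge w_\bullet$, the variety $\So_w$ is smooth, irreducible and affine, of codimension $\ell(w_0)-\ell(w)$. It meets each $B^-$-orbit transversally, in an irreducible or empty set.
\item The restriction $\Cl(S)\to\Cl(\So_w)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y\subset\varphi^{-1}(C^v)$ be $B^-$-stable, with fibre $Y_v$ over $\dot vB^+$. The action of $U^-\cap\dot vU^-\dot v^{-1}$ gives
\begin{equation}\label{eq:product}
Y\simeq C^v\times Y_v .
\end{equation}

(1) The fibre of $S^\circ$ is the orbit of $e$ under $B^-\cap\theta(B^-)$. This group is the product of $T$ and a unipotent group fixed pointwise by $\theta$, so the fibre is $\oT$. By \eqref{eq:product}, $\oT$ is dense in $\varphi^{-1}(\dot w_\bullet B^+)$. It is also closed, so the two are equal. Finally, $(u*t)\dot w_\bullet=ut\dot w_\bullet\delta(u)^{-1}$ for $u\in U^-$.

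(2) Each orbit $\CO$ maps submersively onto some $C^v$, and $C^v$ is transversal to $C_w$. This gives both transversality statements. By \eqref{eq:product}, $\CO\cap\So_w\simeq R_{v,w}\times\CO_v$ is irreducible or empty. Only the open orbit contributes a piece of full dimension, so $\So_w$ is irreducible. It is affine because $S\dot w_\bullet\cap B^+wB^+$ is closed in $B^+wB^+$.

(3) The open subset $\So_w\cap S^\circ\simeq R_{w_\bullet,w}\times\oT$ is factorial. By (2), each prime divisor in its complement is the scheme-theoretic intersection of $\So_w$ with a color.
\end{proof}

\section{Cluster structures on Poisson varieties}

\subsection{The criterion}

In this section, $X$ is a smooth irreducible affine variety of dimension $N$, with a Poisson structure $\pi$ and an action of a torus $T$. Let $\BT\subset X$ be a $T$-stable principal open subset isomorphic to a torus, and put $M=M(\BT)$. We make two assumptions:
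\begin{itemize}
\item[(P1)] $T_xX=\im\pi_x^\#+\ft\cdot x$ for every $x\in X$;
\item[(P2)] $\{\log f,\log f'\}$ is a rational constant for all $f,f'\in M$.
\end{itemize}
Since $T$ is connected, it acts on $\BT$ by translations. Let $\CE$ be the set of prime divisors in $X\setminus\BT$. Let $H$ be the group of automorphisms of $X$ that restrict to translations of $\BT$.

\begin{thm}\label{thm:criterion}
The following are equivalent:
\begin{itemize}
\item[(a)] $\BC[X]$ is isomorphic to the upper cluster algebra of some seed;
\item[(b)] $\Cl(X)^H=0$;
\item[(c)] the sum of each $H$-orbit in $\CE$ is a principal divisor.
\end{itemize}
Suppose that they hold. Choose an equation for each orbit sum, and a basis of $\BC[X]^\times/\BC^\times$. After rescaling by constants, these functions are respectively the mutable and the frozen variables of a seed $\bfs$ such that $\BT_\bfs=\BT$ and $\CU(\bfs)=\BC[X]$. This seed has full rank and is compatible with $\pi$.
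\end{thm}

The seed in (a) is not assumed to have any relation to $\pi$, $T$ or $\BT$.

\subsection{Divisors outside the torus}

Write $\Omega=\Omega_\BT$.

\begin{lem}\label{lem:volume}
The form $\Omega$ is regular and nowhere zero on $X$.
\end{lem}

\begin{proof}
Let $\pi_x$ have rank $2d$. By (P1), there are $\xi_j\in\ft$ such that $\pi^d\wedge\xi_1\wedge\dots\wedge\xi_{N-2d}$ is nonzero at $x$. This multivector field is regular on $X$ and translation invariant on $\BT$. It is therefore a nonzero constant multiple of $\Omega^{-1}$.
\end{proof}

\begin{lem}\label{lem:divisor}
Let $E\in\CE$, let $\nu=\nu_E|_M$, and let $M_\nu=\ker\nu$.
\begin{enumerate}
\item There is a primitive $T$-invariant element $y_E\in M$, depending only on $\nu$, and there is $\kappa\in\BQ_{>0}$, such that $\{\log y_E,\log f\}=\kappa\,\nu(f)$ for all $f\in M$.
\item The function $y_E$ lies in $M_\nu$ and restricts to a constant $c_E\ne0$ on $E$. The kernel of $\BC[M_\nu]\to\BC(E)$ is generated by $y_E-c_E$.
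\item If $A\in M$ has $\nu(A)=1$ and $f_n\in\BC[M_\nu]$, then
\[
\nu_E\Big(\sum_nf_nA^n\Big)=\min_n\big(n+\ord_{y_E-c_E}f_n\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\nu\ne0$ because $\BT$ is principal open. Choose $A\in M$ with $M=M_\nu\oplus\BZ A$ and $\nu(A)>0$. Let $\mathfrak v$ be the space of translation invariant vector fields on $\BT$. Let $\fh\subset\mathfrak v$ be spanned by the image of $\ft$ and the Hamiltonian fields of $\log f$ for $f\in M_\nu$. By (P2), this subspace is defined over $\BQ$.

The fields in $\fh$ are regular at the generic point of $E$. They are tangent to $E$, since their pairings with $d\log A$ are constant. Lemma~\ref{lem:volume} now shows that $\fh\ne\mathfrak v$. By (P1), the Hamiltonian field of $\log A$ spans $\mathfrak v/\fh$. Hence $\fh$ is the kernel of $d\log y$ for a primitive $y\in M$, unique up to inversion. This element is $T$-invariant and Poisson commutes with $M_\nu$, but not with $A$. Choosing between $y$ and $y^{-1}$ gives (1).

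Taking $f=y$ in (1) gives $\nu(y)=0$. The contraction of $\Omega$ with a basis of $\fh$ is a nonzero multiple of $d\log y$. Its pullback to $E$ vanishes, because the $N-1$ fields are tangent to $E$. So $y$ is a constant $c\ne0$ on $E$.

Complete $y$ to a basis $y,m_3,\dots,m_N$ of $M_\nu$. Let $t$ be a local equation of $E$, and write $y-c=tu$ and $d\log A=\nu(A)\,dt/t+\eta$, with $u$ and $\eta$ regular. Then
\[
d\log A\wedge dy=dt\wedge\big(\nu(A)\,du-u\eta\big)+t\,\eta\wedge du .
\]
Since $\Omega$ does not vanish along $E$, the functions $m_3,\dots,m_N$ are algebraically independent on $E$. This proves (2).

If $\nu(A)=1$, take $t=A$ and $\eta=0$. The same formula shows that $u,m_3,\dots,m_N$ are algebraically independent on $E$. Write $f_n=(y-c)^{e_n}g_n$ with $g_n$ prime to $y-c$. Then $f_nA^n=A^{n+e_n}u^{e_n}g_n$. Terms with the same value of $n+e_n$ carry different powers of $u$, so they cannot cancel on $E$. This proves (3).
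\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

The implication (b)$\Rightarrow$(c) is immediate.

\begin{proof}[Proof that \textup{(c)} implies \textup{(a)} and the final assertions]
Index the $H$-orbits in $\CE$ by $J_\uf$, and let $A_k$ be the chosen equation of the $k$-th orbit sum. The restriction $\nu_E|_M$ is constant on each orbit. So the $A_k$ and the chosen units form a basis $(A_j)_{j\in J}$ of $M$, and $\nu_E(A_j)=\delta_{jk}$ for $E$ in the $k$-th orbit.

All members of the $k$-th orbit have the same function $y=y_E$. The group $H$ rescales $y$ through a character and permutes the finitely many constants $c_E$ transitively. These constants therefore form a coset of the group of $d_k$-th roots of unity, for some $d_k\ge1$. Define $\ve_{kj}$ by requiring that $\hat y_k=\prod_jA_j^{\ve_{kj}}$ be proportional to $y^{d_k}$. Lemma~\ref{lem:divisor}(1) gives
\begin{equation}\label{eq:compatible}
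\{\log\hat y_k,\log A_j\}=\kappa_k\delta_{jk},\qquad\kappa_k\in\BQ_{>0}.
\end{equation}
Hence $\ve$ has full rank. Computing $\{\log\hat y_k,\log\hat y_l\}$ in two ways gives $\kappa_k\ve_{lk}=-\kappa_l\ve_{kl}$, so we have a seed $\bfs$. Equation~\eqref{eq:compatible} is the usual criterion for $\pi$ to be log-canonical in every seed \cite{GSV10}.

By full rank, we can rescale the $A_j$ so that $\hat y_k=-1$ on the $k$-th orbit, for all $k$. Then $1+\hat y_k$ is, up to a scalar, the product of the distinct $y-c_E$. By Lemma~\ref{lem:divisor}(3) and \eqref{eq:adjacent}, an element of $\BC[\BT]=\LP(\bfs)$ is regular along every divisor of the $k$-th orbit if and only if it lies in $\LP(\mu_k\bfs)$. Normality of $X$ and Theorem~\ref{thm:bfz} give $\BC[X]=\CU(\bfs)$.
\end{proof}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
Let $\BC[X]=\CU(\bfs)$ for an arbitrary seed $\bfs$, and put $\BT'=\BT_\bfs$. Freezing a vertex whose row is zero does not change $\CU(\bfs)$, so we assume that there is no such vertex. A unit of $\BC[X]$ is a monomial in $\bfs$ and in every adjacent seed. It therefore involves only frozen variables, and $\BC[X]^\times/\BC^\times$ has rank $|J_\fro|$.

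By Lemma~\ref{lem:clusterdiv}, the form $\Omega_{\BT'}$ is regular and nowhere zero on $X$. So $\Omega_{\BT'}=f\Omega$ for a unit $f$. If $f$ were not constant, then $f\Omega$ would have a pole of order at least two along some toric divisor of $\BT$, contrary to Lemma~\ref{lem:pole}. Thus $f$ is constant. By the same lemma, the valuation of every toric divisor of $\BT$ is monomial for $\BT'$.

Let $H'$ be the group of translations of $\BT'$ that fix all $\hat y_k$. It rescales every cluster variable, so it acts on $X$. We claim that $H'\subset H$. An element $h\in H'$ preserves the monomial valuations of $\BT'$, and hence the valuations of the toric divisors of $\BT$. Suppose that $f\in M$ is regular on $X$. Then $h^*f\in\BC[\BT]$ has the same Newton polytope as $f$, so it is a scalar multiple of $f$. Such functions $f$ generate $M$, because $\BT$ is principal open. This proves the claim.

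The identity component of $H'$ preserves each $E\in\CE$, so it fixes each $y_E$ by Lemma~\ref{lem:divisor}(2). By Lemma~\ref{lem:divisor}(1), the $\nu_E|_M$ are, up to scalars, the images of the $y_E$ under one linear map. Hence
\[
N-\rank\ve=\dim H'\le N-\rank\langle y_E\rangle\le N-\rank\langle\nu_E|_M\rangle=|J_\fro| .
\]
The last equality holds because the common kernel of the $\nu_E|_M$ is $\BC[X]^\times/\BC^\times$. We conclude that $\bfs$ has full rank.

Write $\hat y_k=y_k^{d_k}$ with $y_k$ primitive in $M(\BT')$. Lemma~\ref{lem:clusterdiv} gives
\[
\Cl(X)=\bigoplus_{k\in J_\uf}\BZ^{d_k}/\BZ(1,\dots,1).
\]
By full rank, some element of $H'$ multiplies each $y_k$ by a primitive $d_k$-th root of unity. It acts on $\BZ^{d_k}$ by a cyclic permutation $\sigma$ of order $d_k$. If $\sigma v-v$ is a multiple of $(1,\dots,1)$, then it is zero, since its entries sum to zero. In that case $v$ is itself a multiple of $(1,\dots,1)$. So $\Cl(X)^H=0$.
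\end{proof}

\subsection{Recognizing mutations}

The next lemma does not involve $\pi$.

\begin{lem}\label{lem:mutation}
Let $\BC[X]=\CU(\bfs)$, with $\bfs$ of full rank. Let $\BT'\subset X$ be a principal open torus such that $M_0=M(\BT_\bfs)\cap M(\BT')$ has rank at least $N-1$. Then $\BT'$ is $\BT_\bfs$ or $\BT_{\mu_k\bfs}$ for some $k$.
\end{lem}

\begin{proof}
By normality, $M_0$ is saturated in both lattices. If $\BT'\subset\BT_\bfs$, the two lattices are therefore equal, and so are the tori. Otherwise $\BT'$ meets a component $E$ of some $\dv A_k$. Then $M_0\subset\ker\nu_E$, so $M_0$ is spanned by the $A_j$ with $j\ne k$. Write $M(\BT')=M_0\oplus\BZ A'$.

By Lemma~\ref{lem:clusterdiv}, the divisor of $A_k$ on $\BT'$ is reduced and contained in $\{1+\hat y_k=0\}$. Hence $A_k=fA'^{\,e}$, where $f\in\BC[M_0]$ is a nonunit dividing $1+\hat y_k$. Both $A_k$ and $A'$ generate $\BC(X)$ over the fraction field of $\BC[M_0]$, so $e=\pm1$. We may assume that $A_kA'=f$.

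Write $\BT'=\{F\ne0\}$ with $F\in\BC[X]$, so that $F\in A'^{\,n}M_0$ for some $n$. The function $A'$ vanishes on the nonempty divisor $\{f=0\}\subset\BT_\bfs$. This divisor thus lies outside $\BT'$, which forces $n>0$. It follows that $A'$ has no pole along any component of $\dv A_k$. So $f$ vanishes on all these components, and $f$ equals $1+\hat y_k$ up to a unit. Therefore $\BC[\BT']=\LP(\mu_k\bfs)$.
\end{proof}

\section{Cluster structures on symmetric spaces}

\subsection{The cluster structure}

Fix $w\ge w_\bullet$ and put $X=\So_w$. The Poisson structure $\pi_S$ is defined in Section~\ref{sec:poisson}.

\begin{thm}\label{thm:main}
If $(G,K)$ is of non-tube type and $w\ge w_\star$, then $\BC[X]$ is not isomorphic to an upper cluster algebra. In all other cases, each reduced word for $w$ gives a full rank seed $\bfs$, compatible with $\pi_S$, such that
\[
\BC[X]=\CA(\bfs)=\CU(\bfs).
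\]
\end{thm}

The proof has three parts.
\begin{itemize}
\item Propositions~\ref{prop:generators} and \ref{prop:tori} give generators of $\BC[X]$ and a family of open tori in $X$.
\item Proposition~\ref{prop:poisson} verifies (P1) and (P2) for one of these tori.
\item Propositions~\ref{prop:tube} and \ref{prop:nontube} decide when the conditions of Theorem~\ref{thm:criterion} hold.
\end{itemize}

\begin{example}
The space $SL_3/GL_2$ is the variety of reflections $\rho=1-2u\xi$, where $u$ is a column vector, $\xi$ is a row vector and $\xi u=1$. Its open cell is the locus where the leading principal minors $q_1,q_2$ of $\rho$ are nonzero. We have
\[
2u_1\xi_1=1-q_1,\qquad 2u_2\xi_2=q_1-q_2,\qquad 2u_3\xi_3=q_2+1 .
\]
These look like exchange relations. However, $(u,\xi)$ is only defined up to $(u,\xi)\sim(tu,t^{-1}\xi)$, so $u_j$ and $\xi_j$ are sections of nontrivial line bundles. The class of the bundle $\BC u$ will be the obstruction.
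\end{example}

If $w=e$, then $X=\oT$ and there is nothing to prove. From now on we fix a reduced word $\bfi=(i_1,\dots,i_m)$ for $w$, with $m\ge1$.

\subsection{Rotation map}

For any word $\bfj=(j_1,\dots,j_m)$, reduced or not, put
\[
X(\bfj)=\{(a_1,\dots,a_m,b)\in\BC^m\times B^+\mid z_{j_1}(a_1)\cdots z_{j_m}(a_m)\,b\in S\dot w_\bullet\}.
\]
Then $X\simeq X(\bfi)$. The equation
\[
b\,\delta(z_{j_1}(a_1))=z_{\tau j_1}(a_{m+1})\,b'
\]
defines an automorphism $(a_1,b)\mapsto(a_{m+1},b')$ of $\BC\times B^+$, because both sides parametrize $B^+s_{\tau j_1}B^+$. The set $S\dot w_\bullet$ is stable under $c\mapsto g^{-1}c\,\delta(g)$. Taking $g=z_{j_1}(a_1)$ gives an isomorphism
\[
X(j_1,\dots,j_m)\xrightarrow{\ \sim\ }X(j_2,\dots,j_m,\tau j_1).
\]
Extend $\bfi$ to $\BZ$ by $i_{k+m}=\tau i_k$, and iterate this map in both directions. We obtain functions $a_k\in\BC[X]$ and maps $b_k:X\to B^+$ for $k\in\BZ$, such that $(a_{k+1},\dots,a_{k+m},b_k)$ identifies $X$ with $X(i_{k+1},\dots,i_{k+m})$. For an interval $p=[k,l]\subset\BZ$, write
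\[
g_p=z_{i_k}(a_k)\cdots z_{i_l}(a_l),\qquad g_\emptyset=1 .
\]

\begin{prop}\label{prop:generators}
The algebra $\BC[X]$ is generated by its units and the functions $a_k$.
\end{prop}

\begin{proof}
Write $b_0=ut$ with $u\in U^+$ and $t\in T$. The algebra is generated by $a_1,\dots,a_m$, the characters of $t$, and the coordinates of $u$. The characters of $t$ are units, so it remains to treat $u$.

Let $x\in X$, $c=x\dot w_\bullet=g_{[1,m]}b_0$ and $g=g_{[1-m,0]}$. By construction, $c=g^{-1}(gb_{-m})\delta(g)=b_{-m}\delta(g)$. So $\theta_x=\Ad_c\circ\delta$ maps $g^{-1}B^-g$ to $B^+$. As $\theta_x$ is an involution, $g^{-1}B^-g=\theta_x(B^+)=cB^-c^{-1}$. Thus $gc\in B^-$, that is,
\[
g_{[1-m,m]}\in B^-u^{-1}.
\]
In particular, the principal minors of $g_{[1-m,m]}$ are units on $X$. By the Gaussian decomposition, the coordinates of $u$ are polynomials in the $a_k$ and the inverses of these minors.
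\end{proof}

\subsection{Deodhar tori}

For an interval $p$, let $v_p\in W$ be the element such that $g_p\in B^-v_pB^+$ at a generic point of $X$. The locus $X_p$ where this holds is the principal open set defined by $\prod_j\Delta_{v_p\omega_j,\omega_j}(g_p)$. Let $M_p\subset\BC(X)^\times/\BC^\times$ be the group generated by the minors $\Delta_{v_p\omega_j,\omega_j}(g_p)$. By \eqref{eq:minors}, it is also generated by the minors $\Delta_{\omega_j,v_p^{-1}\omega_j}(g_p)$.

A \emph{chain} is a sequence $\gamma=(p_1\subset\dots\subset p_m)$ of intervals in $\BZ$ with $|p_k|=k$. Put $p_0=\emptyset$ and $X_\gamma=\bigcap_kX_{p_k}$.

\begin{prop}\label{prop:tori}
Each $X_\gamma$ is a principal open torus in $X$. The lattice $M(X_\gamma)$ is generated by the units of $X$ and the groups $M_{p_k}$. If $\gamma$ and $\gamma'$ differ in only one interval, then $M(X_\gamma)\cap M(X_{\gamma'})$ has rank at least $\dim X-1$.
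\end{prop}

\begin{proof}
After a rotation, we may assume that $p_m=[1,m]$, although the word may no longer be reduced. Then
\[
X=\{(a,x)\in\BC^m\times S\mid g_{p_m}(a)B^+=\varphi(x)\}.
\]
Partition $\BC^m$ according to the sequence $(v_0,\dots,v_m)$ defined by $g_{p_k}\in B^-v_kB^+$. We introduce the variables one at a time and apply Lemma~\ref{lem:step}. A step with $v_k=v_{k-1}$ contributes a factor $\BC^\times$, whose coordinate is a minor of $g_{p_k}$. A step with $v_k<v_{k-1}$ contributes $\BC$, and a step with $v_k>v_{k-1}$ contributes a point. A nonempty piece with $d$ steps of the second kind therefore has dimension $m-\ell(v_m)-d$.

Let $\CO$ be a $B^-$-orbit lying over $C^{v_m}$. By \eqref{eq:product}, the points $(a,x)$ with $a$ in the given piece and $x\in\CO$ form a set of dimension
\[
m-\ell(w_0)+\dim\CO-d=\dim X-\operatorname{codim}\CO-d .
\]
So a generic point of $X$ has $\CO=S^\circ$ and $d=0$. By Lemma~\ref{lem:strata}(1), $X_\gamma$ is the product of the corresponding piece $(\BC^\times)^{m-\ell(w_\bullet)}$ with $\oT$. The coordinates of the first factor lie in the groups $M_{p_k}$. By \eqref{eq:minors}, a character of $\oT$ is the product of an element of $M_{p_m}$ and a character of $b_0$, and the latter is a unit on $X$. This proves the first two statements.

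By Lemma~\ref{lem:step}, the group $M_{p_k}$ is contained in the group generated by $M_{p_{k-1}}$ and one further element. So omitting $M_{p_k}$ from the generators of $M(X_\gamma)$ lowers the rank by at most one.
\end{proof}

Let $\BT$ be the torus of the chain $p_k=[1,k]$, and put $R=R_{w_\bullet,w}$. Then
\begin{equation}\label{eq:initial}
\BT=\BT_R\times\oT\ \subset\ R\times\oT=X\cap S^\circ,
\end{equation}
where $\BT_R$ is the open Deodhar torus of $R$. Write $w_k=s_{i_1}\cdots s_{i_k}$ and $v_k=v_{[1,k]}$. The coordinates of $\BT_R$ are among the functions
\[
f_k=\Delta_{v_k\omega_{i_k},\omega_{i_k}}\big/\Delta_{w_k\omega_{i_k},\omega_{i_k}},
\]
evaluated at the flag $g_{[1,k]}B^+\in C_{w_k}$. These are $T$-weight vectors, so $\BT$ is $T$-stable.

\subsection{Poisson structure}\label{sec:poisson}

Identify $\fg$ with $\fg^*$ by the Killing form. Write $\xi=\xi_-+\xi_0+\xi_+$ according to $\fg=\fn^-\oplus\ft\oplus\fn^+$. Put
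\[
\Lambda=\sum_{\alpha>0}E_\alpha\wedge E_{-\alpha},\qquad (E_\alpha,E_{-\alpha})=1,
\]
so that $\Lambda^\#(\xi)=\xi_--\xi_+$. For $Y=S$ or $Y=\CB$, let $\pi_Y$ be the bivector field generated by $\Lambda$ through the action of $G$. The field $\pi_\CB$ is the standard Poisson structure, and it vanishes at the $T$-fixed points.

The field $\pi_S$ vanishes at $e$. Indeed, the terms of $\Lambda$ for roots supported on $I_\bullet$ lie in $\wedge^2\mathfrak k$. The sum of the other terms is negated by $\theta$, whereas $\theta$ acts trivially on $\wedge^2(\fg/\mathfrak k)$. Hence $\pi_S$ is the image of the standard Poisson--Lie structure $\Lambda^R-\Lambda^L$ under $G\to S$. This is the Poisson structure on $S$ that we use; compare \cite{Lu14} and \cite[Section~4]{Ye26}.

More generally, if $\pi_Y(y)=0$, then the orbit map $g\mapsto gy$ is Poisson. Since $B^\pm$ are Poisson subgroups, the orbits $B^\pm y$ are Poisson submanifolds. An equivariant map between two such orbits is Poisson if it matches the base points. In particular, the maps
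\begin{equation}\label{eq:poissonmaps}
\varphi:S^\circ\to C^{w_\bullet},\qquad C_{w_k}\to C_{w_l}\quad(l\le k)
\end{equation}
are Poisson.

Property (P1) below goes back to \cite{EL06,Lu14}. The calculation for $\BT_R$ is a classical counterpart of the commutation relations in \cite{LY19}. We give direct proofs.

\begin{prop}\label{prop:poisson}
The field $\pi_S$ is tangent to $X$, and $(X,\pi_S,T,\BT)$ satisfies \textup{(P1)} and \textup{(P2)}. Moreover, a character of $\oT$ Poisson commutes with every $T$-invariant element of $M(\BT_R)$.
\end{prop}

\begin{proof}
Identify $T_x^*S$ with the $(-1)$-eigenspace of $\theta_x$ in $\fg$. A covector $\xi$ annihilates $\im\pi_x^\#+\ft\cdot x$ if and only if $\xi_0=0$ and $\xi_--\xi_+$ is fixed by $\theta_x$. Since $\theta_x\xi=-\xi$, this means that
\[
\xi=\eta-\theta_x\eta\quad\text{for some }\eta\in\fn^+\cap\theta_x(\fn^-).
\]
Now $\fn^+\cap\theta_x(\fn^-)$ is the conormal space of $C_w$ at $\varphi(x)$. From $\varphi(g*x)=g\theta_x(g)^{-1}\varphi(x)$, we see that the transpose of $d\varphi$ is $\eta\mapsto\eta-\theta_x\eta$. So the annihilator is the conormal space of $X$. This proves tangency and (P1).

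Next, consider a point $y\in R_{v,w'}$, for any $v\le w'$. Write $y=u\dot vB^+=u'\dot w'B^+$, with $u\in U^-\cap\dot vU^-\dot v^{-1}$ and $u'\in U^+\cap\dot w'U^-\dot w'^{-1}$. The differential of $\log(\Delta_{v\lambda,\lambda}/\Delta_{w'\lambda,\lambda})$ at $y$ pulls back to $\xi-\xi'\in\fg$, where
\[
\xi=\Ad_u(v\lambda)\in v\lambda+\fn^-,\qquad\xi'=\Ad_{u'}(w'\lambda)\in w'\lambda+\fn^+ .
\]
Both $\xi$ and $\xi'$ lie in the stabilizer of $y$, and $\Lambda^\#(\xi-\xi')=\xi+\xi'-v\lambda-w'\lambda$. The Hamiltonian vector at $y$ is therefore generated by $-(v\lambda+w'\lambda)\in\ft$. Apply this to $R_{v_k,w_k}$ and use \eqref{eq:poissonmaps}. For $l\le k$ we obtain, on $\BT$,
\[
\{\log f_k,\log f_l\}=-(v_k\omega_{i_k}+w_k\omega_{i_k},\wt f_l)\in\BQ .
\]

Finally, let $\chi$ be a character of $\oT$. As a function on $S^\circ$, it is $U^-$-invariant, of some $T$-weight $\mu$ with $\theta\mu=-\mu$. At $x=b*e$, with $b\in B^-$, the differential of $\log\chi$ pulls back to $\xi=\Ad_b\mu$. We have $\Lambda^\#\xi=\xi-\mu\in\fn^-$, so characters of $\oT$ Poisson commute with each other. The element $\xi$ moves $x$ along the fibre of $\varphi$. Hence $\{\log\chi,\log f\}=-(\mu,\wt f)$ for $f\in M(\BT_R)$. This proves (P2) and the last statement.
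\end{proof}

\subsection{Class groups}

Let $\CE$ and $H$ be attached to $\BT\subset X$ as in Theorem~\ref{thm:criterion}.

\begin{prop}\label{prop:tube}
If $K$ is semisimple, then $\Cl(X)=0$. If $(G,K)$ is of tube type, then condition \textup{(c)} of Theorem~\ref{thm:criterion} holds.
\end{prop}

\begin{proof}
The first statement follows from Lemma~\ref{lem:strata}(3), as $X^*(K)=0$.

In tube type, choose an element of $N_G(K)$ that acts by $-1$ on $X^*(K)$. Right multiplication by it is a $G$-equivariant automorphism $\zeta$ of $S=G/K$, which acts by $-1$ on $\Cl(S)\simeq\BZ$. An involution is determined by its fixed group, so $\theta_{\zeta x}=\theta_x$ and $\varphi\circ\zeta=\varphi$. Since $\zeta$ commutes with $B^-$, it acts on $S^\circ$ by a translation of the factor $\oT$. Thus $\zeta\in H$, and it suffices to show that the sum of each $\zeta$-orbit in $\CE$ is principal.

The sum of a $\zeta$-orbit of colors has a $\zeta$-invariant class, so it is principal on $S$. Its restriction to $X$ is principal too. By Lemma~\ref{lem:strata}(2), this handles the divisors outside $S^\circ$. Any other $E\in\CE$ is the closure of $E_R\times\oT$ for a prime divisor $E_R$ of $R$. By Lemma~\ref{lem:ufd}, $E_R$ has an equation $f\in\BC[R]$. This function is $\zeta$-invariant, so its divisor on $X$ is $E$ plus a $\zeta$-invariant combination of restricted colors. Hence $E$ is principal.
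\end{proof}

\begin{prop}\label{prop:nontube}
Let $(G,K)$ be of non-tube type. If $w\not\ge w_\star$, then $\Cl(X)=0$. If $w\ge w_\star$, then $\Cl(X)\simeq\BZ$ and $H$ acts trivially on it.
\end{prop}

\begin{proof}
In each row of the table, $I_\star$ is a $\tau$-stable diagram of type $A_n$ with $n\ge2$. Its two ends are white and are exchanged by $\tau$, and its other nodes are black. No black node outside $I_\star$ is adjacent to it. Let $SL(V)\subset G$ be the corresponding subgroup, where $\dim V=n+1$. The induced Satake diagram has type AIV. So $\theta$ acts on $SL(V)$ as conjugation by a \emph{reflection}, by which we mean an involution of $V$ whose $(-1)$-eigenspace is a line. Let $\CR$ be the variety of reflections, and let $V^\pm_1\subset V^\pm_2\subset\cdots$ be the flags fixed by $B^\pm\cap SL(V)$.

\emph{Step 1: a generator of the class group.}
Let $P^\pm$ be the parabolic subgroups for $I_\star\cup I_\bullet$, with common Levi subgroup $L$. Then $\theta(P^+)=P^-$, and $SL(V)$ is a direct factor of $[L,L]$. The open set $\CB'=P^-B^+/B^+$ is the product of the unipotent radical $U_P^-$ with $LB^+/B^+$. Let $\pr$ be its projection to the flag variety of $V$.

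Put $S'=\varphi^{-1}(\CB')$. By equivariance, $S'\simeq U_P^-\times S_L$, where $S_L=S\cap P^+$. Since $x=\theta(x)^{-1}$ on $S$, we have $S_L=S\cap L$. The orbit $L*e$ is closed and contains the dense subset $S^\circ\cap S_L$, so $S_L=L*e$. For $x\in S_L$, the involution $\theta_x$ therefore acts on $SL(V)$ as conjugation by a unique reflection $\rho_x$. Extending by $U_P^-$-invariance, we get a smooth map $\rho:S'\to\CR$ with
\[
\pr\varphi(x)=\rho_x(V^-).
\]
Let $\CL$ be the line bundle on $S'$ with fibres $\im(1-\rho_x)$.

The map $\rho$ identifies $SL(V)*e$ with $\CR$. This variety is an affine bundle over $\mathbb P(V)$, so its class group is freely generated by $\CL$. Both restriction maps in
\[
\BZ\simeq\Cl(S)\to\Cl(S')\to\Cl(SL(V)*e)\simeq\BZ
\]
are thus surjective, and hence bijective. In particular, $\CL$ extends to a generator of $\Cl(S)$, and every color outside $S'$ is principal. By Lemma~\ref{lem:strata}, $\Cl(X)=\Cl(X\cap S')$, and this group is generated by $\CL$.

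\emph{Step 2: the case $w\not\ge w_\star$.}
Let $Z=C_w\cap\CB'$, which is open in an affine space. The projection of a point of $Z$ to $LB^+/B^+$ is a limit of its $T$-translates. So it lies in a cell $C_v$ with $v\le w$, and $v\not\ge w_\star$. It follows that no flag in $\pr(Z)$ is opposite to $V^+$. As $Z$ is irreducible, there is an index $j$ such that
\[
\mathcal W_y=V_j^+\cap\pr(y)_{n+1-j}\ne0\qquad\text{for all }y\in Z .
\]
On the open subset of $Z$ where these spaces are lines, they form a line bundle $\mathcal W$. This bundle is trivial, because its base is open in an affine space.

Let $x\in X\cap S'$. A vector of $\mathcal W_{\varphi(x)}=V_j^+\cap\rho_x(V^-_{n+1-j})$ that is fixed by $\rho_x$ lies in $V_j^+\cap V^-_{n+1-j}=0$. So $1-\rho_x$ maps $\mathcal W_{\varphi(x)}$ injectively into the line $\CL_x$. Hence $\mathcal W_{\varphi(x)}$ is a line and $\CL\simeq\varphi^*\mathcal W$ is trivial on $X\cap S'$. This gives $\Cl(X)=0$.

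\emph{Step 3: the case $w\ge w_\star$.}
The longest element for $L$ is $w_L=w_\star w_1$, where $w_1$ is the longest element for $I_\bullet\setminus I_\star$. A reduced word for $w$ contains subwords for $w_\star$ and for $w_1\le w_\bullet$. Their letters are disjoint and commute, so $w\ge w_L$.

Suppose that $\CL^d$ is trivial on $\So_u$, and that $u$ covers some $u'\ge w_\bullet$. We claim that $\CL^d$ is trivial on $\So_{u'}$. Schubert varieties are normal, so $C_u\cup C_{u'}$ is smooth. By transversality, $\So_u\cup\So_{u'}$ is smooth, and $\So_{u'}$ is a prime divisor in it. Its normal bundle is pulled back from the affine space $C_{u'}$, and is therefore trivial. The restriction of $\CL^d$ to $\So_{u'}$ is a power of this normal bundle, which proves the claim.

Thus, if $\CL^d$ is trivial on $X$, it is trivial on $\So_{w_L}$. This cell contains the open subset of $SL(V)*e\simeq\CR$ on which $\rho(V^-)$ is opposite to $V^+$. The diagonal reflections are fixed points of $T\cap SL(V)$ in this subset, and the weights of $\CL$ at them are distinct. On the other hand, a nowhere vanishing section of a linearized line bundle on an irreducible variety is an eigenvector of the torus. So all weights of $\CL^d$ coincide, and $d=0$. Therefore $\Cl(X)\simeq\BZ$.

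\emph{Step 4: the action of $H$.}
Let $E\in\CE$ lie outside $S^\circ$, and let $h\in H$. We first show that
\begin{equation}\label{eq:sameimage}
\overline{\varphi(hE)}=\overline{\varphi(E)} .
\end{equation}
The functions $\Delta_{w_\bullet\omega_j,\omega_j}(x\dot w_\bullet)$ restrict to characters of $\oT$ on $S^\circ$, and their product vanishes outside $S^\circ$. So $\nu_E(\chi)\ne0$ for some character $\chi$ of $\oT$. By Lemma~\ref{lem:divisor}(1), the function $y_E$ is $T$-invariant and does not Poisson commute with $\chi$. By Proposition~\ref{prop:poisson}, it does not lie in the direct summand $M(\BT_R)$ of $M(\BT)$.

Lemma~\ref{lem:divisor}(2) now shows that $\BC[M(\BT_R)\cap\ker\nu_E]$ injects into $\BC(E)$. This means that the restriction of $\nu_E$ to $\BC(R)$ is monomial for $\BT_R$. Since $h$ acts on $\BT_R$ by a translation, $\nu_E$ and $\nu_{hE}$ agree on $\BC(R)$. Their centers on the closure of $R$ in $\CB$ are therefore equal, and this is \eqref{eq:sameimage}.

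Now put $D=\{x\in S'\mid\CL_x\subset V_n^-\}$. This is a reduced $B^-$-stable divisor of class $\CL^{-1}$. By Lemma~\ref{lem:strata}(2), $D\cap X$ is also reduced. We have
\[
\{x\in S'\mid(\pr\varphi(x))_n=V_n^-\}=D\cup\{x\in S'\mid\ker(1-\rho_x)=V_n^-\}.
\]
The last set is $B^-$-stable of codimension $n\ge2$, so it meets $X$ in codimension at least two. The condition on the left depends only on $\varphi(x)$. By \eqref{eq:sameimage}, $H$ therefore permutes the components of the closure of $D\cap X$. So $H$ fixes a generator of $\Cl(X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Proposition~\ref{prop:poisson}, Theorem~\ref{thm:criterion} applies to $\BT\subset X$. If the pair is of non-tube type and $w\ge w_\star$, then $\Cl(X)^H\simeq\BZ$ by Proposition~\ref{prop:nontube}. So $\BC[X]$ is not an upper cluster algebra.

In all other cases, condition (c) holds by Propositions~\ref{prop:tube} and \ref{prop:nontube}. We obtain a full rank seed $\bfs$, compatible with $\pi_S$, such that $\BT_\bfs=\BT$ and $\CU(\bfs)=\BC[X]$. It remains to prove that $\BC[X]\subset\CA(\bfs)$.

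Any two chains are connected by moves that change a single interval. To see this, first fix $p_m$. A chain is then a word of length $m-1$ in two letters, which records whether each step extends the interval to the left or to the right. Changing $p_1$ switches the first letter. Changing $p_k$, for $1<k<m$, swaps two adjacent distinct letters. These moves connect all words. Moreover, the chain $p_k=[l+1,l+k]$ is shifted by one if we shift $p_1,p_2,\dots,p_m$ in turn.

By Proposition~\ref{prop:tori} and Lemma~\ref{lem:mutation}, every $X_\gamma$ is therefore the torus of a seed in the mutation class of $\bfs$. Given $k\in\BZ$, choose a chain $\gamma$ with $p_1=\{k\}$. The element $z_{i_k}(a_k)$ lies in $B^-B^+$ exactly when $a_k\ne0$. So $a_k$ is either identically zero or a unit on $X_\gamma$. In the second case it is a scalar multiple of a Laurent monomial in a cluster. As $a_k$ is regular on $X$, the exponents of the mutable variables are nonnegative by Lemma~\ref{lem:clusterdiv}. Thus $a_k\in\CA(\bfs)$. The units of $\BC[X]$ are scalar multiples of Laurent monomials in the frozen variables. Proposition~\ref{prop:generators} completes the proof.
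\end{proof}

\begin{remark}
Suppose that $\theta$ is quasi-split, so that $w_\bullet=e$, and take the chain $p_k=[m-k+1,m]$. Since $g_{[1,k]}\in\dot w_kU^-$, the minor $\Delta_{\omega_j,\omega_j}(g_{[k+1,m]})$ equals $\Delta_{w_k\omega_j,\omega_j}(x)$ up to a unit. For $SL_n/SO_n$, these are the variables of the folded seed $\widetilde\bfs(-\bfi)$ of \cite{Ye26}. The torus of that seed is therefore one of our cluster tori.
\end{remark}

\section{Partial compactifications}

We now pass from the open cell to the whole symmetric space.

\begin{cor}\label{cor:compact}
If $(G,K)$ is not in the table, then the seed $\bfs$ of Theorem~\ref{thm:main} for $\So_{w_0}$ can be normalized so that $\BC[G/K]=\overline\CU(\bfs)$.
\end{cor}

\begin{proof}
The prime divisors in $S\setminus\So_{w_0}$ are the closures $\partial_j$ of the nonempty cells $\So_{w_0s_j}$. Since $\varphi$ is transversal to the Schubert cells, the function $F_j(x)=\Delta_{w_0\omega_j,\omega_j}(x\dot w_\bullet)$ has divisor $\partial_j$. The units of $\BC[S]$ are constant, because $G$ is semisimple. So the $F_j$ form a basis of $\BC[\So_{w_0}]^\times/\BC^\times$. In Theorem~\ref{thm:criterion}, take the $F_j$ as frozen variables, and choose each mutable variable to have order zero along all $\partial_j$.

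By the proof of Lemma~\ref{lem:volume}, $\Omega_\BT^{-1}$ is a constant multiple of a field $\pi_S^d\wedge\xi_1\wedge\dots\wedge\xi_{N-2d}$ with $\xi_l\in\ft$. This field is regular on $S$. It vanishes along $\partial_j$, because $\pi_S$ and the $\xi_l$ are tangent to $\So_{w_0s_j}$ by Proposition~\ref{prop:poisson}. Hence $\Omega_\BT$ has a pole along $\partial_j$. All cluster tori have the same volume form up to sign, so Lemma~\ref{lem:pole} shows that $\nu_{\partial_j}$ is monomial for every seed.

The variable $F_j$ divides at most one of the two monomials in an exchange relation. By induction on the number of mutations, every mutable cluster variable has order zero along $\partial_j$. Thus, in every seed, $\nu_{\partial_j}(f)$ is the least exponent of $F_j$ in the Laurent expansion of $f$. An element of $\CU(\bfs)=\BC[\So_{w_0}]$ is regular on $S$ if and only if all these exponents are nonnegative, that is, if and only if it lies in $\overline\CU(\bfs)$.
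\end{proof}

\end{document}
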